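\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cS}{\mathcal S}
\newcommand{\rs}[1]{_{\restriction #1}}

\title{A counting proof for hypomorphy up to complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two graphs on a common vertex set are \emph{$k$-hypomorphic up to
complementation} if, on any $k$ vertices, the first is isomorphic to the second
or to its complement. Dammak, Lopez, Pouzet and Si Kaddour found a range of
values of $k$ for which this forces two graphs of order $v$ to be equal or
complementary, and showed that it is exact for infinitely many $v$ in each class
modulo $4$. Their proof depends on the ranks of inclusion matrices over the
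rationals and modulo $2$. We give a short, self-contained proof of the whole
theorem. It uses no linear algebra: the positive part follows from one double
count and from inclusion--exclusion on two or three vertices.
\end{abstract}

\section{Introduction}

Ulam's reconstruction problem \cite{Ul} asks whether a graph is determined by
the isomorphism types of its vertex-deleted subgraphs. We are concerned with a
variant in which the subgraphs have a prescribed order $k$ and cannot be told
from their complements. Two graphs $G$ and $G'$ on a set $V$ are
\emph{$k$-hypomorphic up to complementation} if, whenever $K\subseteq V$ and
$|K|=k$, the induced subgraph $G\rs K$ is isomorphic to $G'\rs K$ or to its
complement. They are \emph{equal up to complementation} if $G'$ is $G$ or its
complement $\overline G$. Write $\cS$ for the set of pairs $(v,k)$ of
non-negative integers such that, for graphs on $v$ vertices, the first property
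implies the second.

Our purpose is to give a simple proof of the main theorem of J.~Dammak,
G.~Lopez, M.~Pouzet and H.~Si Kaddour \cite[Theorem 1.1]{DLPS}.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item If $v\le 2$, then $\cS$ contains $(v,k)$ for every $k$.
\item If $v\ge 3$, then $\cS$ contains no pair $(v,k)$ with $k\le 3$ or
$k\ge v-1$. Moreover:
\begin{enumerate}
\item for $v\equiv 2\pmod 4$, it contains $(v,k)$ exactly when
$4\le k\le v-2$;
\item for $v\equiv 0$ or $3\pmod 4$, it contains $(v,k)$ when $4\le k\le v-3$
and, for infinitely many $v$ in each of these two classes, only then;
\item for $v\equiv 1\pmod 4$, it contains $(v,k)$ when $4\le k\le v-4$ and,
for infinitely many such $v$, only then.
\end{enumerate}
\end{enumerate}
\end{theorem}

In \cite{DLPS}, membership in $\cS$ is obtained by choosing a size $l$ for
which $G$ and $G'$ have the same number of edges, modulo $2$, on all
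$l$-element sets, and then solving this linear system. That takes R.M.~Wilson's
formula for the modular rank of inclusion matrices \cite{Wi}, the determination
of two kernels, and the rank theorem of D.H.~Gottlieb \cite{Go} and W.~Kantor
\cite{Ka}. The later treatments of the parity argument in \cite{BDS,PS,PST}
also go through Wilson's theorem. The sequel \cite{DLPS2}, which obtains
isomorphy up to complementation for $4\le k\le v-3$, uses a structural
description of the pairs of graphs with the same homogeneous triples.

Our observation is that no system has to be solved if one looks only at the
sets which omit at most three vertices, and uses several sizes together. For
$v\equiv 2\pmod 4$ the conclusion is then read off from one identity,
equation (\ref{pair}) below. For $v\equiv 0\pmod 4$ a short argument on degrees
suffices. Odd $v$ reduces to $v-1$. This is done in Section~3; the examples
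which exclude pairs from $\cS$ are in Section~4.

Several ingredients are borrowed, and each is proved here in full. From
\cite{DLPS} we take the boolean sum, the count of pairs formed by an edge and a
non-edge (Lemma \ref{count}), and the argument on three neighbours of a vertex
which ends Case~2. Our examples are streamlined versions of those in
\cite{DLPS}. The double count goes back to P.J.~Kelly \cite{Ke}. The step based
on equation (\ref{sieve}) is a special case of a lemma of Pouzet, for which he
gave a counting proof \cite{Po}; see also \cite{BDS}. Parity conditions on two
consecutive sizes were combined, for hypergraphs and by way of Wilson's
theorem, in \cite{PS}.

Theorem \ref{main} arose from a question of P.~Ille, to which we return in
Section~5.

\section{Preliminaries}

Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$
and $d_G(x)$ for the degree of $x$. For distinct vertices $x,y$, the number
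$G(x,y)$ is $1$ if they are adjacent and $0$ if not. For a set $X$ of vertices,
$G_{-X}$ is the graph left by deleting $X$, and $G_{-x}:=G_{-\{x\}}$. A
\emph{triple} is a set of three vertices; it is \emph{homogeneous} in $G$ if it
is a clique or an independent set.

Given $G$ and $G'$ on a set $V$, we always denote by $U$ their \emph{boolean
sum}, the graph on $V$ whose edges are the pairs on which $G$ and $G'$
disagree. Thus $G$ and $G'$ are equal up to complementation exactly when $U$ is
empty or complete. Replacing $G'$ by its complement preserves hypomorphy up to
complementation and replaces $U$ by $\overline U$.

\begin{lemma}\label{mono}
If $4\le w\le v$ and $(w,k)\in\cS$, then $(v,k)\in\cS$.
\end{lemma}

\begin{proof}
Suppose that $G$ and $G'$ witness $(v,k)\notin\cS$. Then $U$ has an edge and a
non-edge, and some set of $w$ vertices contains both. The restrictions of $G$
and $G'$ to this set witness $(w,k)\notin\cS$.
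\end{proof}

\section{Pairs which belong to $\cS$}

It is enough to treat even orders.

\begin{theorem}\label{even}
Let $k\ge 4$. If $v\equiv 2\pmod 4$ and $k\le v-2$, or if $v\equiv 0\pmod 4$
and $k\le v-3$, then $(v,k)\in\cS$.
\end{theorem}

Indeed, if $v\equiv 3\pmod 4$ and $4\le k\le v-3$, or if $v\equiv 1\pmod 4$ and
$4\le k\le v-4$, then Theorem \ref{even} applies to $(v-1,k)$, and Lemma
\ref{mono} gives $(v,k)\in\cS$. This accounts for all the pairs which Theorem
\ref{main} places in $\cS$ for $v\ge3$.

\subsection{The ingredient}

A \emph{mixed pair} of a graph $H$ consists of an edge and a non-edge of $H$.
It covers three or four vertices. For $j\in\{3,4\}$, let $m_j(H)$ be the number
of mixed pairs which cover exactly $j$ vertices. These two numbers are
invariant under isomorphism and under complementation, and their sum is
$e(H)e(\overline H)$.

\begin{lemma}\label{count}
Let $G$ and $G'$ be $k$-hypomorphic up to complementation, with $k\ge4$, and
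let $L$ be a set of $l\ge k$ vertices. Then:
\begin{enumerate}
\item[\rm(a)] $m_j(G\rs L)=m_j(G'\rs L)$ for $j\in\{3,4\}$;
\item[\rm(b)] if $l\equiv 0$ or $1\pmod 4$, then $e(U\rs L)$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $j$ vertices of $L$ lie in exactly $\binom{l-j}{k-j}>0$ of its $k$-element
subsets, so
\begin{equation}\label{kelly}
\binom{l-j}{k-j}\,m_j(G\rs L)=\sum_{K\subseteq L,\ |K|=k} m_j(G\rs K).
\end{equation}
The right-hand side is the same for $G'$, which proves (a).

Put $n:=e(G\rs L)$, $n':=e(G'\rs L)$ and $N:=\binom l2$. Adding the two
equalities in (a) gives $n(N-n)=n'(N-n')$, so $n'=n$ or $n'=N-n$. If
$l\equiv0$ or $1\pmod 4$, then $N$ is even, and in both cases
$e(U\rs L)\equiv n+n'\equiv0\pmod 2$.
\end{proof}

\subsection{Proof of Theorem \ref{even}}

Let $G$ and $G'$ be $k$-hypomorphic up to complementation on a set $V$ of $v$
vertices. We show that $U$ is empty or complete.

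\medskip\noindent
\textbf{Case 1.} $v\equiv 2\pmod 4$ and $k\le v-2$. For distinct vertices $x$
and $y$, inclusion--exclusion gives
\begin{equation}\label{pair}
U(x,y)=e(U)-e(U_{-x})-e(U_{-y})+e(U_{-\{x,y\}}).
\end{equation}
The last three terms are even by Lemma \ref{count}(b). Hence
$U(x,y)\equiv e(U)\pmod 2$, whatever the pair $\{x,y\}$.

\medskip\noindent
\textbf{Case 2.} $v\equiv 0\pmod 4$ and $k\le v-3$; in particular $v\ge8$. Let
$T$ be a triple. By Lemma \ref{count}(b), both $e(U)$ and $e(U_{-T})$ are even.
Counting the edges which meet $T$, we get
\begin{equation}\label{triple}
\sum_{x\in T}d_U(x)-e(U\rs T)=e(U)-e(U_{-T})\equiv 0\pmod 2.
\end{equation}
Add (\ref{triple}) over the four triples of a four-element set. Each edge
occurs twice and each vertex three times, so the degrees of any four vertices
have an even sum. Since $v\ge5$, all degrees of $U$ have the same parity.
Complementing $G'$ changes this parity, because $v-1$ is odd, so we may take
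the degrees to be even. Now (\ref{triple}) says that \emph{every triple
contains $0$ or $2$ edges of $U$}.

Next, \emph{$G$ and $G'$ have the same homogeneous triples}. Indeed, $T$ is
homogeneous in $G$ exactly when $m_3(G\rs T)=0$. Among the mixed pairs counted
by $m_3(G)$, those inside $T$ are those which miss no vertex of $T$, so
inclusion--exclusion gives
\begin{equation}\label{sieve}
m_3(G\rs T)=\sum_{X\subseteq T}(-1)^{|X|}\,m_3(G_{-X}).
\end{equation}
By Lemma \ref{count}(a), the right-hand side is the same for $G'$.

Suppose that $U$ has an edge. Each of the other $v-2\ge6$ vertices is adjacent
in $U$ to one of its ends, so some end $x$ has at least three neighbours in
$U$. Two of them, say $y$ and $z$, satisfy $G(x,y)=G(x,z)$; call this value
$c$. Then $G'(x,y)=G'(x,z)=1-c$, whereas $G(y,z)=G'(y,z)$ because $U$ has no
triangle. So $\{x,y,z\}$ is homogeneous in exactly one of $G$ and $G'$, a
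contradiction. Hence $U$ is empty. \qed

\section{Pairs which do not belong to $\cS$}

There are none with $v\le2$, since a graph $U$ on at most two vertices is empty
or complete. This proves item~1 of Theorem \ref{main}. For $v\ge3$, we first
exclude the small values of $k$.

\begin{proposition}\label{small}
If $v\ge3$ and $k\le3$, or if $v=3$, then $(v,k)\notin\cS$.
\end{proposition}

\begin{proof}
Let $G$ be the star $K_{1,v-1}$, and obtain $G'$ by removing one edge. Then $U$
is neither empty nor complete. A triple containing the removed edge spans two
edges of $G$ and one of $G'$, so the two induced graphs are isomorphic up to
complementation. On every other triple they coincide. This settles $k=3$. For
$k\le2$ or $k>v$, hypomorphy up to complementation is automatic.
\end{proof}

We turn to the large values of $k$. Consider the following property of a graph
$P$:
\[
(*)\qquad \text{$P$ and all the graphs $P_{-c}$, for $c$ a vertex of $P$, are
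self-complementary.}
\]
It holds for the Paley graph of order $q=5^n$, $n\ge1$. The vertices of this
graph are the elements of the field $\mathbb F_q$, two of them being adjacent
when their difference is a non-zero square; this relation is symmetric since
$-1=2^2$. If $\lambda$ is a non-square, the permutation
$z\mapsto c+\lambda(z-c)$ fixes $c$ and exchanges edges with non-edges, whence
$(*)$.

\begin{proposition}\label{large}
Let $q=5^n$ with $n\ge1$. Then $(v,k)\notin\cS$ in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $v\ge4$ and $k\ge v-1$;
\item[\rm(ii)] $v=q+4$ and $k\ge v-3$;
\item[\rm(iii)] $v=q+3$ and $k\ge v-2$;
\item[\rm(iv)] $v=q+2$ and $k\ge v-2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $P$ be any graph on a set $M$ of $v-4$ vertices. Add vertices
$a_1,a_2,b_1,b_2$, and join $a_1$ and $a_2$ to all of $M$. Form $G$ by adding
the edges $\{a_1,b_1\}$ and $\{a_2,b_2\}$, and form $G'$ by adding instead
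$\{a_1,b_2\}$ and $\{a_2,b_1\}$. These graphs agree on $\{a_1,a_2\}$ and
disagree on $\{a_1,b_1\}$, so they are not equal up to complementation. Each of
the transpositions $(a_1\,a_2)$ and $(b_1\,b_2)$ maps $G$ onto $G'$. Hence
$G\rs K$ and $G'\rs K$ are isomorphic whenever one of them preserves $K$. This
is so if $K$ omits at most one vertex.

(ii) In the same construction, let $P$ be the Paley graph of order $q$. Let $K$
omit at most three vertices and be preserved by neither transposition. Then $K$
contains exactly one $a_i$ and exactly one $b_j$, and omits at most one vertex
of $M$. By $(*)$ there is an isomorphism from $P\rs{K\cap M}$ onto its
complement. Extend it by exchanging $a_i$ and $b_j$. In both $G$ and $G'$, the
vertex $a_i$ is adjacent to all of $M$ and $b_j$ to none of it, while
$\{a_i,b_j\}$ is an edge of exactly one of the two graphs. So the extension
maps $G\rs K$ onto the complement of $G'\rs K$.

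(iii) This follows from (ii) and Lemma \ref{mono}.

(iv) Let $P$ be the Paley graph of order $q$, on the set $M$, and add vertices
$a$ and $b$. Form $G$ by joining $a$ to all of $M$, and form $G'$ by joining
instead $b$ to all of $M$. These graphs are distinct and agree on $\{a,b\}$.
Let $K$ omit at most two vertices. If the transposition $(a\,b)$ preserves $K$,
it maps $G\rs K$ onto $G'\rs K$. Otherwise $K$ omits at most one vertex of $M$
and has a single vertex outside $M$, which is adjacent to all of $M$ in one
graph and to none of it in the other. Fix this vertex and apply an isomorphism
from $P\rs{K\cap M}$ onto its complement. This maps $G\rs K$ onto the
complement of $G'\rs K$.
\end{proof}

Propositions \ref{small} and \ref{large}(i) give the first assertion of item~2
of Theorem \ref{main}, and hence the necessity in 2(a). The orders $5^n+2$,
$5^n+3$ and $5^n+4$ are congruent to $3$, $0$ and $1$ modulo $4$, so the rest
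of Proposition \ref{large} supplies the infinite families in 2(b) and 2(c).
Theorem \ref{main} is proved.

\section{Conclusion}

The two companion results of \cite{DLPS} below come out of the same argument.

\begin{remark}
Ille's question concerns the smallest $k$ for which $k$-hypomorphy up to
complementation forces all sufficiently large graphs to be isomorphic up to
complementation. By Theorem \ref{even} and Lemma \ref{mono}, $k=4$ does so on
six or more vertices; the proof of that lemma applies to infinite vertex sets
as well. No $k\le3$ does: for $v\ge4$, the graph $G'$ of Proposition
\ref{small} has fewer edges than $G$ and, unlike $\overline G$, has no
triangle.
\end{remark}

\begin{remark}
Theorem 3.1 of \cite{DLPS} reaches the same conclusion from numerical
hypotheses. There, $G$ and $G'$ have the same number of edges up to
complementation on each $k$-element set $K$, and either (1) they have equally
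many homogeneous triples in each such $K$, or (2) the condition on edges also
holds for some size $k'$ with $3\le k'<k$.

Our proof of membership uses hypomorphy only through the vanishing of
$\delta_j:=m_j(G\rs K)-m_j(G'\rs K)$ for $j\in\{3,4\}$ and $|K|=k$, so it
covers both cases. Indeed, as in \cite{DLPS}, the condition on edges gives
$\delta_3+\delta_4=0$. Under (1) we have $\delta_3=0$, since $m_3$ is twice the
number of non-homogeneous triples. Under (2), summing $m_3+m_4$ over the
$k'$-element subsets of $K$ gives
$\binom{k-3}{k'-3}\delta_3+\binom{k-4}{k'-4}\delta_4=0$, where the second
coefficient is $0$ if $k'=3$. The two coefficients differ by
$\binom{k-4}{k'-3}\ne0$, so again $\delta_3=\delta_4=0$.
\end{remark}

Theorem \ref{main} does not decide, for every $v$, the pairs $(v,v-2)$ with
$v\not\equiv2\pmod4$ and $(v,v-3)$ with $v\equiv1\pmod4$. They are the subject
of the closing problem of \cite{DLPS}, which we do not address.

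\begin{thebibliography}{99}

\bibitem{BDS} A. Ben Amira, J. Dammak, H. Si Kaddour, On a generalization of
Kelly's combinatorial lemma, arXiv:1302.4249.

\bibitem{DLPS} J. Dammak, G. Lopez, M. Pouzet, H. Si Kaddour, Hypomorphy of
graphs up to complementation, J. Combin. Theory Ser. B 99 (2009) 84--96;
arXiv:math/0601118. Our references are to the arXiv text.

\bibitem{DLPS2} J. Dammak, G. Lopez, M. Pouzet, H. Si Kaddour, Boolean sum of
graphs and reconstruction up to complementation, Adv. Pure Appl. Math. 4
(2013), doi:10.1515/apam-2013-0010.

\bibitem{Go} D.H. Gottlieb, A certain class of incidence matrices, Proc. Amer.
Math. Soc. 17 (1966) 1233--1237.

\bibitem{Ka} W. Kantor, On incidence matrices of finite projective and affine
spaces, Math. Z. 124 (1972) 315--318.

\bibitem{Ke} P.J. Kelly, A congruence theorem for trees, Pacific J. Math. 7
(1957) 961--968.

\bibitem{Po} M. Pouzet, Relations non reconstructibles par leurs restrictions,
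J. Combin. Theory Ser. B 26 (1979) 22--34.

\bibitem{PS} M. Pouzet, H. Si Kaddour, Isomorphy up to complementation,
arXiv:1501.05181.

\bibitem{PST} M. Pouzet, H. Si Kaddour, N. Trotignon, Claw-freeness,
$3$-homogeneous subsets of a graph and a reconstruction problem, Contrib.
Discrete Math. 6 (2011), no.~1; arXiv:1309.1835.

\bibitem{Ul} S.M. Ulam, A Collection of Mathematical Problems, Interscience,
New York, 1960.

\bibitem{Wi} R.M. Wilson, A diagonal form for the incidence matrices of
$t$-subsets vs.\ $k$-subsets, European J. Combin. 11 (1990) 609--615.

\end{thebibliography}
\end{document}
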